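\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kbar}{\bar K}
\newcommand{\Ftilde}{\tilde F}

\begin{document}

\title{A Computably Categorical Field via Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Miller and Schoutens that some
computable field of infinite transcendence degree over $\Q$ is computably
categorical and has an intrinsically computable transcendence basis. The proof
uses one equation, $Y^2+X^6+X+1=0$, and quotes no result from algebraic geometry
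or number theory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two computable presentations of the same structure need not admit any algorithm
translating one into the other. Fr\"ohlich and Shepherdson \cite{FS56} first
observed this for fields, and computable model theory has a name for the
structures where the difficulty never arises.

\begin{defn}
A computable structure $\A$ is \emph{computably categorical} if each of its
computable copies is the image of $\A$ under a computable isomorphism. It is
\emph{relatively computably categorical} if each copy $\B$, of whatever Turing
degree, is the image of $\A$ under an isomorphism computable from $\B$.
\end{defn}

Ershov \cite{E77} showed that an algebraically closed field of infinite
transcendence degree is never computably categorical. The obstacle is that no
finite computation in such a field certifies that an element is transcendental
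over those already seen. Miller and Schoutens \cite{MS13} proved that other
fields can supply such certificates. They built a computably categorical field of
infinite transcendence degree over $\Q$, with an intrinsically computable
transcendence basis, by adjoining generic points of infinitely many Fermat
curves. Their argument uses Fermat's Last Theorem, the Riemann--Hurwitz formula,
a result of Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen on curves covered
by Fermat curves, and, for the basis, the determination by Tzermias and Leopoldt
of the automorphisms of Fermat curves.

A second proof is contained in the coding of graphs into fields by Miller,
Poonen, Schoutens and Shlapentokh \cite[\S\S4--5]{MPSS18}, which is the earlier
work closest to this note. To represent the vertices of a graph, they adjoin
independent generic points of a \emph{single} curve without rational points, and
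show that the curve acquires no other points. The plan of
Section~\ref{sec:field} is theirs. In that plan, all the difficulty lies in
excluding unwanted points. They do so with the theory of rational maps between
curves of genus greater than one, applied to a plane quartic. The quartic has no
nontrivial automorphisms because its reduction modulo $5$ has none, by a theorem
of Poonen \cite{P05}.

Here a direct calculation replaces all of this geometry. The field is
\[
F=\Q(x_0,y_0,x_1,y_1,\ldots),\qquad y_i^2=-(x_i^6+x_i+1),
\]
with the $x_i$ algebraically independent. (It is a different example from the
Fermat field of \cite{MS13}.) The equation has no rational solutions, for reasons
of sign. In Section~\ref{sec:algebra} we show that adjoining a generic solution
$(x,y)$ to a field of characteristic $0$ creates only the solutions $(x,\pm y)$.
Comparing orders of Laurent series shows that the first coordinate of a new
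solution is a quotient of two linear polynomials in $x$, and differentiating
twice shows that it is $x$ itself. Computable categoricity follows in
Section~\ref{sec:field}, and the statement about the basis in
Section~\ref{sec:basis}. As in \cite{MS13}, both results hold in their relative
forms.

The idea behind the calculation is classical: the differentials of the first kind
on a curve of genus two are spanned by $dx/y$ and $x\,dx/y$, and such
differentials pull back to differentials of the first kind (see
\cite[Chapter~III]{Sh}). Explicit hyperelliptic curves with only two
automorphisms are also known \cite{P00}. Neither fact is assumed below. What this
note contributes is an equation for which everything needed can be proved from
scratch in a few paragraphs.

Our conventions are the usual ones. Copies of a countably infinite field have
domain $\omega$, and a copy is \emph{computable} if its addition and
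multiplication are. The \emph{order} of a nonzero formal Laurent series in $t$ is
the least exponent occurring in it. Over an algebraically closed field of
characteristic $0$, a series of even order has a square root, by the binomial
series.

\section{Results from elementary algebra}
\label{sec:algebra}

Let $f(X)=-(X^6+X+1)$. By a \emph{solution} we always mean a pair $(u,v)$ with
$v^2=f(u)$. There are no solutions in $\R$: if $|u|>1$ then $u^6+u>0$, and if
$|u|\leq 1$ then $u^6$ and $u+1$ are nonnegative and not both zero. Moreover, $f$
has only simple roots in characteristic $0$, since a multiple root would be a
root of $6f-Xf'=-(5X+6)$, whereas $f(-6/5)<0$.

Throughout this section, $K$ is a field of characteristic $0$ with algebraic
closure $\Kbar$, and $x$ is transcendental over $K$. Having simple roots, $f(x)$
is not a constant multiple of a square in $K(x)$. So we may form the quadratic
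extension
\[
L=K(x,y),\qquad y^2=f(x).
\]
Differentiation with respect to $x$ extends to a derivation $z\mapsto z'$ of $L$,
with $y'=f'(x)y/(2f(x))$.

\begin{lemma}
\label{L:const}
If $z\in L\setminus K$, then $z'\neq 0$ and $z$ is transcendental over $K$.
\end{lemma}

\begin{proof}
Write $z=r+sy$ with $r,s\in K(x)$, and suppose $z'=0$. Since $r'\in K(x)$ and
$(sy)'\in K(x)y$, both vanish. Hence the rational functions $r$ and
$(sy)^2=s^2f(x)$ are constant. This forces $s=0$ and $z\in K$, a contradiction.
Finally, an element algebraic over $K$ has derivative $0$, as one sees by
differentiating its minimal equation.
\end{proof}

Whenever $L$ is embedded over $K$ in the Laurent series field $\Kbar((t))$, we
identify elements with their images and write $\dot z$ for $dz/dt$. The chain
rule $\dot z=z'\dot x$ holds on $L$, because both sides are derivations which
agree on $K$, on $x$, and hence on $y$. Call $w\in L$ \emph{regular} if
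$w\dot x\in\Kbar[[t]]$ for every such embedding. The next two lemmas show that
solutions produce regular elements, and that regular elements are scarce.

\begin{lemma}
\label{L:regular}
If $(u,v)$ is a solution in $L$ with $v\neq 0$, then $u'/v$ and $uu'/v$ are
regular.
\end{lemma}

\begin{proof}
Fix an embedding. We must show that $\dot u/v$ and $u\dot u/v$ are power series.
If $u$ has order $-m<0$, then $\dot u$ has order $-m-1$ and $v$ has order $-3m$,
so the two quotients have orders $2m-1\geq 0$ and $m-1\geq 0$.

Otherwise $u$ is a power series, hence so is $v$, and it suffices to treat
$\dot u/v$. If $v(0)\neq 0$, then $v$ is a unit of $\Kbar[[t]]$ and we are done.
If $v(0)=0$, then $u(0)$ is a root of $f$, necessarily simple, so $f'(u)$ is a
unit. Differentiating $v^2=f(u)$ then gives
$\dot u/v=2\dot v/f'(u)\in\Kbar[[t]]$.
\end{proof}

\begin{lemma}
\label{L:linear}
Every regular element of $L$ has the form $(ax+b)/y$ with $a,b\in K$.
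\end{lemma}

\begin{proof}
Let $r+s/y$ be regular, where $r,s\in K(x)$. Composing embeddings with the
automorphism $y\mapsto -y$ of $L$ over $K(x)$ shows that $r-s/y$ is regular too.
Hence $r$ and $s/y$ are both regular.

To embed $L$ in $\Kbar((t))$ we may send $x$ to $\alpha+t^2$, for any
$\alpha\in\Kbar$, or to $1/t$. Indeed, in each case $f(x)$ becomes a series of
even order, and we send $y$ to one of its square roots.

With $x=\alpha+t^2$, we have $\dot x=2t$, and $y$ is a power series. So $tr$ and
$ts=y\cdot(ts/y)$ are power series. A rational function with a pole at $\alpha$
would have order at most $-2$ in $t$, so neither $r$ nor $s$ has a pole there. As
$\alpha$ was arbitrary, $r$ and $s$ are polynomials.

With $x=1/t$, the orders of $\dot x$ and $y$ are $-2$ and $-3$. If $r\neq 0$,
then $r\dot x$ has order $-2-\deg r<0$, which is impossible. If $s\neq 0$, then
$s\dot x/y$ has order $1-\deg s$, so $\deg s\leq 1$.
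\end{proof}

\begin{proposition}
\label{P:rigid}
The only solutions in $L^2\setminus K^2$ are $(x,y)$ and $(x,-y)$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be such a solution. If $u$ were in $K$, then $v$ would be algebraic
over $K$, hence in $K$ by Lemma~\ref{L:const}. So $u\notin K$. By the same lemma,
$u'\neq 0$ and $u$ is transcendental over $K$; in particular $v\neq 0$.
Lemmas~\ref{L:regular} and~\ref{L:linear} now give $p=ax+b$ and $q=cx+e$ in
$K[x]$ with
\[
\frac{uu'}{v}=\frac{p}{y},\qquad \frac{u'}{v}=\frac{q}{y}\neq 0.
\]
Thus $u=p/q$ and $u'=\Delta/q^2$, where $\Delta=ae-bc\neq 0$, and so
$v=yu'/q=\Delta y/q^3$. The equation $v^2=f(u)$ becomes
\begin{equation}
\label{eq:sextic}
p^6+pq^5+q^6=\Delta^2(x^6+x+1).
\end{equation}
Differentiating twice, we obtain
\[
30a^2p^4+20c^2pq^3+(10ac+30c^2)q^4=30\Delta^2x^4.
\]
Since $\Delta x=ep-bq$, division by $q^4$ turns this into
\[
30a^2u^4+20c^2u+(10ac+30c^2)=30\Delta^{-2}(eu-b)^4.
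\]
As $u$ is transcendental over $K$, we may compare coefficients. Those of $u^2$
give $be=0$, and then those of $u$ give $c=0$. Hence $ae=\Delta\neq 0$ and $b=0$.
The left side of (\ref{eq:sextic}) is now $a^6x^6+ae^5x+e^6$, so
$ae^5=\Delta^2=e^6$ and $a=e$. Therefore $u=x$ and $v=\pm y$.
\end{proof}

\section{Construction of the computably categorical field}
\label{sec:field}

Let $F_0=\Q$ and $F_{n+1}=F_n(x_n,y_n)$, where $x_n$ is transcendental over $F_n$
and $y_n^2=f(x_n)$, and let $F=\bigcup_n F_n$. Each element of $F_{n+1}$ is
uniquely of the form $r+sy_n$ with $r,s\in F_n(x_n)$, so arithmetic and equality
in $F_{n+1}$ reduce to those in $F_n$, uniformly in $n$. This presents $F$ as a
computable field, in which the sequence of pairs $(x_n,y_n)$ is computable and
each element comes with an expression in these generators. The set
$B=\{x_n:n\in\omega\}$ is a transcendence basis of $F$ over $\Q$.

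\begin{lemma}
\label{L:solutions}
The solutions in $F$ are exactly the pairs $(x_n,\pm y_n)$ with $n\in\omega$.
\end{lemma}

\begin{proof}
There are none in $F_0\subseteq\R$. By Proposition~\ref{P:rigid} with $K=F_n$,
passing from $F_n$ to $F_{n+1}$ adds just $(x_n,\pm y_n)$.
\end{proof}

\begin{theorem}
\label{thm:main}
The computable field $F$, of infinite transcendence degree over $\Q$, is
relatively computably categorical, and in particular computably categorical.
\end{theorem}

\begin{proof}
Let $\Ftilde$ be any copy of $F$. Run through all pairs of its elements, and keep
each solution whose first coordinate differs from those of the pairs already
kept. This yields a sequence $(u_0,v_0),(u_1,v_1),\ldots$ computable from
$\Ftilde$. By Lemma~\ref{L:solutions}, any isomorphism $\Ftilde\to F$ carries it
to a sequence $(x_{\pi(n)},\pm y_{\pi(n)})$, where $\pi$ is a permutation of
$\omega$. Hence the $u_n$ are algebraically independent over $\Q$, and together
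with the $v_n$ they generate $\Ftilde$.

Define an embedding $g:F\to\Ftilde$ on each $F_n$ in turn, beginning with the
prime field. The element $u_n$ is transcendental over $g(F_n)$, since that field
is algebraic over $\Q(u_0,\ldots,u_{n-1})$, so we may set $g(x_n)=u_n$. The
minimal polynomial of $y_n$ over $F_n(x_n)$ is $Y^2-f(x_n)$, so we may then set
$g(y_n)=v_n$. The image of $g$ contains generators of $\Ftilde$, so $g$ is an
isomorphism. To compute $g(z)$ from $\Ftilde$, express $z$ in terms of the $x_n$
and $y_n$, and evaluate the same expression at the $u_n$ and $v_n$.
\end{proof}

\begin{remark}
Like the construction in \cite{MS13}, this one yields many examples. For a set
$P$ of primes, start instead from $F_0=\Q(\sqrt{\ell}:\ell\in P)\subseteq\R$.
Lemma~\ref{L:solutions} is unchanged. By Lemma~\ref{L:const}, $F_0$ is the set of
algebraic numbers in the resulting field, so distinct sets $P$ give nonisomorphic
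fields. From any two copies of one such field we can compute an isomorphism
between them: match square roots of primes as they are found, with arbitrary
signs, and match solutions as above. The finite sets $P$ already give infinitely
many computable examples.
\end{remark}

\section{Intrinsic computability of the basis}
\label{sec:basis}

A relation that is computable in one presentation can have a noncomputable image
in another, even for a computably categorical structure, since the isomorphism
used need not be computable. For $B$ this does not happen.

\begin{defn}
A relation $R$ on a computable structure $\A$ is \emph{intrinsically computable}
if $\psi(R)$ is computable for every isomorphism $\psi$ from $\A$ onto a
computable copy. It is \emph{relatively intrinsically computable} if $\psi(R)$ is
computable from $\B$ for every isomorphism $\psi$ from $\A$ onto any copy $\B$.
\end{defn}

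\begin{theorem}
\label{thm:basis}
The infinite transcendence basis $B$ of $F$ is relatively intrinsically
computable, and in particular intrinsically computable.
\end{theorem}

\begin{proof}
First, $B$ is computable in $F$: given $z$, find $n$ with $z\in F_n$ and check
whether $z$ is among $x_0,\ldots,x_{n-1}$. Next, by Lemma~\ref{L:solutions},
\[
B=\{u\in F:(\exists v\in F)\; v^2+u^6+u+1=0\},
\]
so all isomorphisms $\psi$ from $F$ onto a copy $\Ftilde$ map $B$ onto the same
set. Thus $\psi(B)=g(B)$, where $g$ is the isomorphism of
Theorem~\ref{thm:main}. Since $g$, and hence $g^{-1}$, is computable from
$\Ftilde$, so is this set.
\end{proof}

\begin{corollary}
Each computable copy of $F$ has a computable transcendence basis. \qed
\end{corollary}

\section{Questions}
\label{sec:questions}

Characteristic $0$ is essential to Proposition~\ref{P:rigid}, since in
characteristic $\ell>0$ the Frobenius map produces the further solution
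$(x^\ell,y^\ell)$. The journal version of \cite{MPSS18} treats fields of every
characteristic. Is there one equation over $\mathbb{Z}$ for which a comparably
short calculation gives an example in all characteristics at once?

Also, although the genus was never invoked in the proofs, our curve has genus
two, and the curves in \cite{MS13} and \cite{MPSS18} also have genus greater than
one. We do not know whether such curves can be avoided. For instance, can a
computably categorical field of infinite transcendence degree over $\Q$ become
purely transcendental over $\bar\Q$ once all algebraic numbers are adjoined?

\end{document}
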